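\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cp}{\mathcal{P}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\mx}{\mathcal{X}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\avg}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the $1/N$ expansion]{A short proof of the $1/N$ expansion for $SO(N)$ lattice gauge theory at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee and Jafarov expressed the coefficients in the $1/N$ expansion of Wilson loop expectations, for strongly coupled $SO(N)$ lattice gauge theory, as sums over trajectories of lattice strings. This article derives the expansion from the master loop equation and one elementary inequality, which controls both the coefficients and the remainder. A single interval of couplings serves for all orders, and the error bound is uniform in the volume. The original statement allows the volume to grow arbitrarily slowly with $N$. We show that in this generality it is false beyond the leading order when $d\ge 3$, and that logarithmic growth of the side length repairs it.
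\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Lattice gauge theories are probability measures on families of matrices attached to the edges of a lattice. Wilson~\cite{wilson} proposed them as discrete models of quantum Yang--Mills theory. We begin by defining the model with gauge group $SO(N)$.

Fix integers $d\ge 2$ and $N\ge 2$. The edges of $\zz^d$ are directed, and $e^{-1}$ denotes the reversal of $e$. Let $E^+$ be the set of edges that point in a positive coordinate direction. A plaquette is a closed path that goes once around a unit square. Let $\cp^+$ be a set containing one plaquette for each unit square; the choice of orientation plays no role. For a finite set $\Lambda\subset\zz^d$, let $E_\Lambda^+$ and $\cp_\Lambda^+$ consist of the members of $E^+$ and $\cp^+$ whose vertices all lie in $\Lambda$.

A configuration assigns a matrix $Q_e\in SO(N)$ to each $e\in E_\Lambda^+$, and we put $Q_{e^{-1}}:=Q_e^{-1}$. For a path $\rho=e_1\cdots e_n$ in $\Lambda$ let $Q_\rho:=Q_{e_1}\cdots Q_{e_n}$. If $\rho$ is closed, its Wilson loop variable is $W_\rho:=\tr Q_\rho$. Write $\ee$ for the expectation under which the $Q_e$ are independent and Haar distributed. The lattice gauge theory on $\Lambda$ at inverse coupling $\beta$ is given by
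\begin{equation}\label{model}
\avg{F}_{\Lambda,N,\beta}:=\frac{\ee(Fe^{N\beta H})}{\ee(e^{N\beta H})}\,,\qquad H:=\sum_{p\in\cp_\Lambda^+}W_p\,.
\end{equation}
Strong coupling refers to small values of $|\beta|$.

The rigorous study of this regime at fixed $N$ goes back to Osterwalder and Seiler~\cite{os}. The idea of expanding in powers of $1/N$ is due to 't~Hooft~\cite{thooft}, and the loop equations for Wilson loop expectations to Makeenko and Migdal~\cite{mm}. Equations of this type also lead to asymptotic expansions for unitary matrix models; see Guionnet and Novak~\cite{gn}. Chatterjee~\cite{chatterjee} proved a loop equation for \eqref{model} at finite $N$, and used it to write the large $N$ limit of $\avg{W_l}/N$ as a sum over trajectories in a lattice string theory. Chatterjee and Jafarov~\cite{cj} extended this to an expansion
\begin{equation}\label{expansion}
\frac{\avg{W_l}}{N}=f_0(l)+\frac{f_1(l)}{N}+\cdots+\frac{f_k(l)}{N^k}+o(N^{-k})\,,
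\end{equation}
in which $f_j$ is a sum over trajectories of genus $j/2$, and Jafarov~\cite{jafarov} treated $SU(N)$. Later work includes the study of planar loops by Basu and Ganguly~\cite{bg}, the dynamical approach of Shen, Zhu and Zhu~\cite{szz}, and the surface sums of Cao, Park and Sheffield~\cite{cps} and of Borga, Cao and Shogren-Knaak~\cite{bcs}.

The purpose of this article is to give a short proof of the theorem of Chatterjee and Jafarov. Their argument takes the case $k=0$ from \cite{chatterjee} and proceeds by induction on $k$. It obtains $f_k$ through an a priori bound, compactness and a uniqueness theorem, expands it as a power series in $\beta$, and then matches that series with a sum over trajectories by several threefold inductions. None of these steps is needed here. Substituting the loop equation into itself produces the sums over trajectories directly, and what is left over is again a sum over trajectories, which need not have vanished. So it is enough to bound the total absolute weight of \emph{all} trajectories of a given genus, vanishing or not. This follows from one inequality about a single step (Lemma~\ref{step}). As a byproduct, the admissible range of $\beta$ in \eqref{expansion} no longer shrinks with $k$.

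One clause of the theorem has to be corrected. In \cite{cj}, the expansion is asserted along every sequence of finite sets $\Lambda_N$ increasing to $\zz^d$. We prove this when $k=0$ or $d=2$, and we show that it is false in all other cases, because the effect of a slowly receding boundary can be much larger than $1/N$. What is true in general is that the expansion holds once $\Lambda_N$ grows logarithmically, and that it holds for arbitrary $\Lambda_N$ if the strings are confined to $\Lambda_N$.

Several ingredients come from earlier work. The function $V$ in Lemma~\ref{step} is a variant of the products of Catalan numbers used in \cite{chatterjee} and \cite[Lemmas 7.3 and 8.2]{cj}; using $1/n^2$ in their place is a familiar device from the method of majorants. Cao, Nissim and Sheffield~\cite{cns} treat the finite $N$ loop equation by contraction estimates, and identify mergers as the obstacle. Lemoine~\cite{lemoine} recently proved a $1/N$ expansion for a different model, $U(N)$ with the heat-kernel action, by a trajectory expansion truncated in the order. His theorem has finite-volume coefficients, a uniform remainder and exponential locality, and part (ii) of our main result has the same form.

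Section~\ref{strings} describes the string theory and Section~\ref{result} states the results. The proof of the expansion takes up Sections~\ref{loopsec}--\ref{dualsec}. Section~\ref{slowsec} contains the counterexample and is not used in that proof.

\section{Strings on the lattice}\label{strings}

This section recalls the string theory of \cite{chatterjee, cj} in condensed notation. Closed paths are considered up to cyclic shifts. A backtrack is a pair of cyclically consecutive edges $ee^{-1}$, and a loop is a closed path without backtracks. Erasing backtracks from a closed path $\rho$ until none remain gives a loop $[\rho]$, the cyclic reduction of the word $\rho$. It may be the null loop, which has no edges and has Wilson loop variable $N$. Every other loop has length at least $4$. Note that $W_\rho=W_{[\rho]}=W_{\rho^{-1}}$.

A loop sequence is a finite list $s=(l_1,\ldots,l_n)$ of non-null loops. Null loops are dropped from a list whenever they arise. Let $\cs$ be the set of loop sequences, including the null sequence $\emptyset$. The length of $s$ is $|s|:=|l_1|+\cdots+|l_n|$, and the $|s|$ occurrences of edges in $s$ are called its locations. Two distinct locations are \emph{matched} if they carry the same edge up to orientation.

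The following operations can be applied to a non-null $s$. In each formula the loop $l$ containing the location $x$ is read starting from $x$, the edge at $x$ is $e$, and $a,b$ are paths.

\medskip
\textbf{Splitting and twisting:} Each ordered pair $(x,y)$ of matched locations in the same loop $l$ gives one splitting and one twisting. If $l=eaeb$, where the second $e$ is at $y$, then $l$ is replaced by
\[
([eb],[ea])\ \text{ (positive splitting)}\quad\text{or}\quad [a^{-1}b]\ \text{ (negative twisting).}
\]
If $l=eae^{-1}b$, where $e^{-1}$ is at $y$, then $l$ is replaced by
\[
([b],[a])\ \text{ (negative splitting)}\quad\text{or}\quad [ea^{-1}e^{-1}b]\ \text{ (positive twisting).}
\]

\textbf{Merger:} Each ordered pair $(x,y)$ of matched locations in different components $l$ and $l'$ gives two mergers. Write $l=ea$. Starting from $y$, write $l'$ or its reversal as $eb$. Then $l'$ is removed and $l$ is replaced by
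\[
[eaeb]\ \text{ (positive merger)}\quad\text{or}\quad [ab^{-1}]\ \text{ (negative merger).}
\]

\textbf{Deformation:} For each location $x$ and each of the $2(d-1)$ plaquettes $p\in\cp^+$ that contain $e$ or $e^{-1}$, there is a positive and a negative deformation. These are given by the merger formulas with $p$ in the role of $l'$.

\textbf{Inaction:} There is one further operation, which leaves $s$ as it is.

\medskip
Let $\co(s)$ be the set of these operations, and let $s_o$ be the result of $o\in\co(s)$. An operation is specified by its kind, sign, locations and plaquette, so different operations are counted separately even when their results agree. Put $\epsilon(o):=1$ if $o$ is negative and $\epsilon(o):=-1$ if $o$ is positive. The weight $w_\beta(o)$ and the order $g(o)$ are as follows.
\[
\begin{array}{c|ccccc}
o & \text{splitting} & \text{deformation} & \text{twisting} & \text{inaction} & \text{merger}\\ \hline
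w_\beta(o) & \epsilon(o)/|s| & \beta\epsilon(o)/|s| & \epsilon(o)/|s| & 1 & \epsilon(o)/|s|\\
g(o) & 0 & 0 & 1 & 1 & 2
\end{array}
\]
A deformation increases the length by at most $4$, and no other operation increases it.

A trajectory $X$ from $s$ is a finite, possibly empty, succession of operations starting at $s$. We call the operations its steps, and write $X_*$ for the loop sequence at which it ends. The weight $w_\beta(X)$ is the product of the weights of the steps, and the order $g(X)$ is the sum of their orders. The genus of \cite{cj} is $g(X)/2$. We say that $X$ is vanishing if $X_*=\emptyset$. No operation applies to $\emptyset$, so a vanishing trajectory cannot be extended. Let $\mx_k(s)$ be the set of vanishing trajectories from $s$ of order $k$.

Suppose that $s$ lies in $\Lambda$. An operation or trajectory from $s$ \emph{stays in $\Lambda$} if every plaquette used in a deformation belongs to $\cp_\Lambda^+$. Let $\co^\Lambda(s)$ and $\mx_k^\Lambda(s)$ be the corresponding subsets of $\co(s)$ and $\mx_k(s)$.

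\section{Main result: The expansion and its range of validity}\label{result}

For a loop sequence $s=(l_1,\ldots,l_n)$ in $\Lambda$, define
\[
F_s:=\frac{W_{l_1}\cdots W_{l_n}}{N^n}\,,\qquad \phi_{\Lambda,N,\beta}(s):=\avg{F_s}_{\Lambda,N,\beta}\,.
\]
Then $F_\emptyset=1$ and $|F_s|\le1$, and dropping a null loop does not change $F_s$. Let $r(s,\Lambda)$ be the graph distance from the vertices of $s$ to $\zz^d\setminus\Lambda$. Finally, let
\[
f_k(s):=\sum_{X\in\mx_k(s)}w_\beta(X)\,,\qquad f_k^\Lambda(s):=\sum_{X\in\mx_k^\Lambda(s)}w_\beta(X)\,.
\]

\begin{thm}\label{main}
Let $\beta_0:=2^{-29}/d$, and let $\beta$ be real with $|\beta|\le\beta_0$. The following hold for every $k\ge0$ and $s\in\cs$.
\begin{enumerate}
\item[\textup{(i)}] The sums defining $f_k(s)$ and $f_k^\Lambda(s)$ converge absolutely.
\item[\textup{(ii)}] There is a constant $C$, depending only on $k$ and $|s|$, such that for every $N\ge2$ and every finite $\Lambda$ containing $s$,
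\begin{align}
\biggl|\phi_{\Lambda,N,\beta}(s)-\sum_{j=0}^k\frac{f_j^\Lambda(s)}{N^j}\biggr|&\le \frac{C}{N^{k+1}}\,,\label{remainder}\\
|f_k^\Lambda(s)-f_k(s)|&\le Ce^{-r(s,\Lambda)/2}\,.\label{local}
\end{align}
If $\Lambda_1,\Lambda_2,\ldots$ are finite sets increasing to $\zz^d$, then
\begin{equation}\label{limit}
\lim_{N\to\infty}N^k\biggl(\phi_{\Lambda_N,N,\beta}(s)-\sum_{j=0}^k\frac{f_j(s)}{N^j}\biggr)=0\,,
\end{equation}
provided that $k=0$, or $d=2$, or $r(s,\Lambda_N)-2k\log N\to\infty$.
\item[\textup{(iii)}] If $|\beta|\le 2^{-2k-1}\beta_0$, then $|f_k(s)|\le (2^{2k+7})^{|s|}$.
\end{enumerate}
\end{thm}

Theorem 3.1 of \cite{cj} asserts, for $|\beta|\le\beta_0(d,k)$, the absolute convergence of $f_k(s)$, the limit \eqref{limit}, and the weaker bound $|f_k(s)|\le(2^{2k+13}d)^{|s|}$. Theorem~\ref{main} gives these with $\beta_0(d,k)=2^{-2k-30}/d$, except that \cite{cj} states \eqref{limit} without any proviso. The next result shows that the proviso cannot be dropped, however small $\beta_0(d,k)$ is taken.

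\begin{thm}\label{slow}
Let $d\ge3$ and let $p$ be a plaquette. For all but countably many $\beta\in[-\beta_0,\beta_0]$, there are finite sets $\Lambda_N$ increasing to $\zz^d$ such that
\[
\limsup_{N\to\infty}N\,|\phi_{\Lambda_N,N,\beta}(p)-f_0(p)|=\infty\,.
\]
In particular, \eqref{limit} fails for $s=(p)$ and every $k\ge1$.
\end{thm}

The gap in \cite{cj} is in the proof of Lemma 5.4 there, which takes a supremum over all loop sequences while using a loop equation that is valid only away from the boundary of $\Lambda_N$. The issue disappears if the infinite volume limit is taken first. Indeed, letting $\Lambda$ increase to $\zz^d$ in \eqref{remainder} and \eqref{local} shows that every limit point of the measures \eqref{model} at fixed $N$ satisfies \eqref{expansion}, with error $O(N^{-k-1})$.

Theorem~\ref{main} is trivial for $s=\emptyset$, since the only trajectory from $\emptyset$ is the empty one. From now on $s$ is non-null, and $C$ denotes constants that depend only on $k$ and $|s|$.

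\section{The master loop equation}\label{loopsec}

The following is the loop equation of Chatterjee~\cite[Theorem 3.6]{chatterjee}, in a form that remains valid up to the boundary of $\Lambda$. For completeness we include a proof by integration by parts, in the manner of Shen, Smith and Zhu~\cite{ssz} and Abdelghani and Nissim~\cite{an}.

\begin{lmm}\label{loop}
Let $\beta$ be a real or complex number with $\ee(e^{N\beta H})\ne0$, and let $\phi=\phi_{\Lambda,N,\beta}$. For every non-null $s$ in $\Lambda$,
\begin{equation}\label{mle}
\phi(s)=\sum_{o\in\co^\Lambda(s)}w_\beta(o)N^{-g(o)}\phi(s_o)\,.
\end{equation}
\end{lmm}

\begin{proof}
Let $A$ range over the matrices $E_{ij}-E_{ji}$, $1\le i<j\le N$, where the $E_{ij}$ are the matrix units. Comparing entries shows that for all $N\times N$ matrices $U$ and $U'$,
\begin{equation}\label{magic}
\sum_A AUA=U^T-(\tr U)I\,,\qquad \sum_A\tr(AU)\tr(AU')=\tr(U^TU')-\tr(UU')\,.
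\end{equation}
For $e\in E_\Lambda^+$, let $\partial_{e,A}$ be the derivative at $t=0$ along $Q_e\mapsto \exp(tA)Q_e$. Haar measure is invariant under this flow, so $\ee\,\partial_{e,A}(e^{N\beta H}\partial_{e,A}F_s)=0$. Therefore
\begin{equation}\label{ibp}
\sum_{e,A}\bigl\langle\partial_{e,A}^2F_s+N\beta\,\partial_{e,A}F_s\,\partial_{e,A}H\bigr\rangle=0\,.
\end{equation}

The operator $\partial_{e,A}$ acts on one location at a time, inserting $A$ before a factor $Q_e$ or $-A$ after a factor $Q_e^{-1}$. Since $\sum_AA^2=-(N-1)I$, the terms of $\sum_{e,A}\partial_{e,A}^2F_s$ in which both derivatives hit the same location add up to $-(N-1)|s|F_s$. The other terms are indexed by ordered pairs $(x,y)$ of matched locations. Reversing a loop affects neither its trace nor the traces produced by the operations, so we may assume that the edge at $x$ is $e\in E_\Lambda^+$. By \eqref{magic}, the affected traces are changed as follows:
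\begin{align*}
W_{eaeb}&\ \longmapsto\ \sum_A\tr(AQ_{ea}AQ_{eb})=W_{a^{-1}b}-W_{ea}W_{eb}\,,\\
W_{eae^{-1}b}&\ \longmapsto\ -\sum_A\tr(AQ_{eae^{-1}}AQ_b)=W_aW_b-W_{ea^{-1}e^{-1}b}\,,\\
W_{ea}W_{eb}&\ \longmapsto\ \sum_A\tr(AQ_{ea})\tr(AQ_{eb})=W_{ab^{-1}}-W_{eaeb}\,.
\end{align*}
These are the twistings, splittings and mergers, each with the sign $\epsilon(o)$. The last line, with $eb$ a plaquette of $\Lambda$, also evaluates $\sum_{e,A}\partial_{e,A}F_s\,\partial_{e,A}H$ and gives the deformations that stay in $\Lambda$. A splitting adds one trace and a merger removes one, so \eqref{ibp} reads
\[
(N-1)|s|\phi(s)=\biggl(\sum_{\text{twist}}+N\sum_{\text{split}}+\frac1N\sum_{\text{merge}}+N\beta\sum_{\text{deform}}\biggr)\epsilon(o)\phi(s_o)\,,
\]
where the sums run over the operations of each kind in $\co^\Lambda(s)$. Add $|s|\phi(s)$ to both sides, which supplies the inaction, and divide by $N|s|$.
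\end{proof}

\section{Absolute convergence}\label{convsec}

In this section $\beta$ is any complex number with $|\beta|\le\beta_0$. Define
\[
v(0):=1\,,\qquad v(n):=\frac{64^{n-1}}{n^2}\ \ (n\ge1)\,,\qquad V(s):=\prod_{i}v(|l_i|)\,,
\]
where the product is over the loops $l_i$ of $s$. Then $v(n)\le v(n+1)\le 64\,v(n)$ for all $n\ge0$, and hence $1\le V(s)\le 64^{|s|}$. The factor $1/n^2$ is there to make the sum over splittings small. The whole proof rests on the next inequality.

\begin{lmm}\label{step}
If $s$ is non-null and $0\le t\le(2|s|)^{-2}$, then
\[
\sum_{o\in\co(s)}|w_\beta(o)|\,t^{g(o)}\,\frac{V(s_o)}{V(s)}\le\frac12\,.
\]
\end{lmm}

\begin{proof}
We bound the contribution of each kind of operation, using that $v$ is nondecreasing and that $|s|\ge4$.

\emph{Splittings.} Fix a location $x$ in a loop of length $n$. If $y$ comes $j$ places after $x$, the two new loops have lengths at most $j$ and $n-j$. So the sum of $V(s_o)/V(s)$ over the splittings with this $x$ is at most
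\[
\sum_{j=1}^{n-1}\frac{v(j)v(n-j)}{v(n)}=\frac1{64}\sum_{j=1}^{n-1}\Bigl(\frac1j+\frac1{n-j}\Bigr)^2\le\frac4{64}\sum_{j=1}^\infty\frac1{j^2}\le\frac18\,.
\]
There are $|s|$ choices of $x$ and the absolute weights equal $1/|s|$. The contribution is therefore at most $1/8$.

\emph{Deformations.} There are $4(d-1)|s|$ of these. Each has absolute weight $|\beta|/|s|$ and multiplies $V$ by at most $64^4$. They contribute at most $2^{26}d|\beta|\le1/8$.

\emph{Twistings and inaction.} These do not increase $V$. There are at most $|s|(|s|-1)$ twistings, so together with the inaction the total absolute weight is at most $|s|$. The contribution is at most $t|s|\le1/16$.

\emph{Mergers.} There are at most $2|s|^2$ of these, each of absolute weight $1/|s|$. Merging loops of lengths $m$ and $n$ multiplies $V$ by at most
\[
\frac{v(m+n)}{v(m)v(n)}=64\Bigl(\frac{mn}{m+n}\Bigr)^2\le4(m+n)^2\le4|s|^2\,.
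\]
The contribution is at most $8|s|^3t^2\le 1/(2|s|)\le1/8$.

The four bounds add up to $7/16$.
\end{proof}

\begin{cor}\label{total}
Let $L\ge|s|$. The trajectories from $s$ that have $n$ steps and order $k$, and along which the length never exceeds $L$, have total absolute weight at most $2^{-n}64^{|s|}(2L)^{2k}$.
\end{cor}

\begin{proof}
Let $t:=(2L)^{-2}$. Let $M_n$ be the sum of $|w_\beta(X)|t^{g(X)}V(X_*)$ over the $n$-step trajectories from $s$, of any order, along which the length never exceeds $L$. Applying Lemma~\ref{step} to the last step gives $M_{n+1}\le M_n/2$. Thus $M_n\le 2^{-n}V(s)$, and the claim follows from $1\le V(X_*)$ and $V(s)\le64^{|s|}$.
\end{proof}

Let $S_{n,k}(s)$ be the total absolute weight of all trajectories from $s$, vanishing or not, with $n$ steps and order $k$. Along such a trajectory the length is at most $|s|+4n$. Since $2^{-1}<e^{-1/2}$, Corollary~\ref{total} shows that for every integer $r\ge0$,
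\begin{equation}\label{tail}
\sum_{n\ge r}S_{n,k}(s)\le64^{|s|}\sum_{n\ge r}2^{-n}(2|s|+8n)^{2k}\le Ce^{-r/2}\,.
\end{equation}

\begin{proof}[Proof of parts \textup{(i)} and \textup{(iii)} of Theorem~\ref{main}]
Part (i) follows from \eqref{tail} with $r=0$. For part (iii), consider a trajectory $X$ with exactly $i$ deformations. Along $X$ the length is at most $|s|+4i\le2^i|s|$, and $|w_\beta(X)|\le2^{-(2k+1)i}|w_{\beta_0}(X)|$. Corollary~\ref{total}, applied at $\beta_0$, gives
\[
|f_k(s)|\le\sum_{i,n\ge0}2^{-(2k+1)i}\,2^{-n}\,64^{|s|}(2^{i+1}|s|)^{2k}=4\cdot64^{|s|}(2|s|)^{2k}\,.
\]
This is at most $2^{(2k+7)|s|}$, because $4\le2^{|s|}$ and $2|s|\le2^{|s|}$.
\end{proof}

\section{Gauge-string duality}\label{dualsec}

We now show that every bounded solution of the loop equation has the desired expansion.

\begin{prop}\label{iterate}
Let $\beta$ be complex with $|\beta|\le\beta_0$. Suppose that a function $\phi$ on the loop sequences in $\Lambda$ satisfies \eqref{mle}, $\phi(\emptyset)=1$ and $|\phi|\le M$. Then for every $k\ge0$ and every $s$ in $\Lambda$,
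\[
\biggl|\phi(s)-\sum_{j=0}^k\frac{f_j^\Lambda(s)}{N^j}\biggr|\le\frac{CM}{N^{k+1}}\,.
\]
\end{prop}

\begin{proof}
Call a trajectory from $s$ \emph{active} if it is not vanishing and has order at most $k$. Let $\cf_0$ consist of the empty trajectory. Obtain $\cf_{n+1}$ from $\cf_n$ by replacing each active member with all of its one-step extensions that stay in $\Lambda$. Each $\cf_n$ is finite, and by \eqref{mle} the replacement does not change the right side of
\[
\phi(s)=\sum_{X\in\cf_n}w_\beta(X)N^{-g(X)}\phi(X_*)\,.
\]
So this identity holds for every $n$. The members of $\cf_n$ fall into three classes.
\begin{enumerate}
\item[(a)] Vanishing trajectories of order at most $k$. These are exactly the members of $\mx_0^\Lambda(s)\cup\cdots\cup\mx_k^\Lambda(s)$ with at most $n$ steps, since every proper initial segment of such a trajectory is active. By \eqref{tail}, their contribution tends to $\sum_{j\le k}N^{-j}f_j^\Lambda(s)$ as $n\to\infty$.
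\item[(b)] Active trajectories. These have exactly $n$ steps, so they contribute at most $M\sum_{j\le k}S_{n,j}(s)$ in absolute value. This tends to zero by \eqref{tail}.
\item[(c)] Trajectories of order greater than $k$. Each is one step longer than an active trajectory, so its order is $k+1$ or $k+2$. By \eqref{tail} with $r=0$, they contribute at most $CMN^{-k-1}$ in absolute value, for every $n$.
\end{enumerate}
Letting $n\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[Proof of part \textup{(ii)} of Theorem~\ref{main}]
The bound \eqref{remainder} follows from Lemma~\ref{loop} and Proposition~\ref{iterate} with $M=1$.

Every vertex of a plaquette used in a deformation is within distance $1$ of the loop being deformed, and the other operations create no new vertices. Hence a trajectory that does not stay in $\Lambda$ has at least $r(s,\Lambda)$ steps, and \eqref{local} follows from \eqref{tail}.

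By \eqref{remainder} and \eqref{local}, the expression under the limit in \eqref{limit} is bounded by $C/N+CN^ke^{-r(s,\Lambda_N)/2}$. This tends to zero if $r(s,\Lambda_N)-2k\log N\to\infty$, a condition which is automatic when $k=0$.

Lastly, let $d=2$ and fix a lattice rectangle $R$ containing $s$. We claim that $\phi_{\Lambda,N,\beta}(s)=\phi_{R,N,\beta}(s)$ for all finite $\Lambda\supseteq R$. Suppose that some plaquette of $\Lambda$ protrudes from $R$, say to the right, and take a rightmost one. Its right edge lies neither in $R$ nor in any other plaquette of $\Lambda$. Integrating over the matrix on that edge replaces the factor of this plaquette by the same constant in the numerator and the denominator of \eqref{model}. Repeating this with the remaining plaquettes proves the claim. So $\Lambda_N$ may be replaced by $[-N,N]^2\cap\zz^2$ for large $N$, and the previous paragraph applies.
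\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Slowly growing volumes}\label{slowsec}

The aim of this section is to prove Theorem~\ref{slow}. We show that the large $N$ limit feels the boundary at any finite distance. The responsible term is a long tube of plaquettes, familiar from strong coupling calculations of the mass gap (see M\"unster~\cite{munster}).

Write $[\beta^n]$ for the $n$th Taylor coefficient at $\beta=0$. By \eqref{tail}, each $f_j^\Lambda(s)$ is a power series in $\beta$ that converges absolutely for $|\beta|\le\beta_0$.

\begin{lmm}\label{taylor}
For a fixed finite $\Lambda$ containing a plaquette $p$, and any $n\ge0$,
\[
\lim_{N\to\infty}[\beta^n]\phi_{\Lambda,N,\beta}(p)=[\beta^n]f_0^\Lambda(p)\,.
\]
\end{lmm}

\begin{proof}
Let $\delta:=(2N^2|\cp_\Lambda^+|)^{-1}$, and take $N$ so large that $\delta<\beta_0$. For complex $\beta$ with $|\beta|\le\delta$ we have $|N\beta H|\le1/2$, so $e^{N\beta H}$ has modulus less than $2$ and real part greater than $1/2$. On this disc, $\phi_{\Lambda,N,\beta}$ is therefore analytic in $\beta$, is bounded by $4$, and satisfies \eqref{mle}. Proposition~\ref{iterate} with $k=2n$ and Cauchy's estimate give
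\[
\biggl|[\beta^n]\phi_{\Lambda,N,\beta}(p)-\sum_{j=0}^{2n}N^{-j}[\beta^n]f_j^\Lambda(p)\biggr|\le4C\delta^{-n}N^{-2n-1}=O(1/N)\,.\qedhere
\]
\end{proof}

Let $d\ge3$. By symmetry we may assume that $p$ bounds the unit square $[0,1]^2$ in the plane of the first two coordinates. Call the third coordinate the height. For $m\ge1$ let $B_m:=[-m,m]^d\cap\zz^d$. Let $B_m'$ be $B_m$ together with the four vertices of the vertical translate of $p$ at height $m+1$. Then $B_m'$ has five plaquettes that $B_m$ lacks, namely the top and the four sides of a unit cube.

\begin{lmm}\label{tube}
If $N\ge3$ and $n=4m+5$, then
\[
[\beta^n]\bigl(\phi_{B_m',N,\beta}(p)-\phi_{B_m,N,\beta}(p)\bigr)=1\,.
\]
\end{lmm}

\begin{proof}
Let $\kappa$ denote the joint cumulant under $\ee$. By \eqref{model}, the coefficient in question equals
\begin{equation}\label{cumulant}
\frac{N^{n-1}}{n!}\sum\kappa(W_p,W_{q_1},\ldots,W_{q_n})\,,
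\end{equation}
where the sum is over all $n$-tuples of plaquettes of $B_m'$ that include at least one of the five new ones. Take a nonzero term, and let $P$ be the set $\{p,q_1,\ldots,q_n\}$. A cumulant vanishes if its arguments can be divided into two nonempty independent groups. Hence $P$ is connected through shared edges. Moreover, no edge belongs to exactly one member $q$ of $P$, since $Q_q$ would then be Haar distributed and independent of the matrices of the other members.

Each edge at height $m+1$ lies only in the top and in one side of the added cube, so $P$ contains all five new plaquettes. For $0\le j\le m$, let layer $j$ consist of the members of $P$ that have vertices at both heights $j$ and $j+1$. Every layer is nonempty, because $P$ is connected. Projected vertically, layer $j$ becomes the edge set of a finite subgraph of $\zz^{d-1}$ with no vertex of degree one. This graph contains a cycle, so the layer has at least four members.

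Counting also $p$ and the top, we have found $4(m+1)+2=n+1$ members of $P$. So there are no others, each layer has exactly four members, and $p,q_1,\ldots,q_n$ are distinct. For $1\le j\le m$, the lower edges of layer $j$ can then be shared only with layer $j-1$, which must lie directly underneath. Thus $P$ is the surface of the box $[0,1]^2\times[0,m+1]$.

Every nonempty proper subset of this surface has an edge that lies in exactly one of its members, so the product of its Wilson loop variables has mean zero. The cumulant therefore equals $\ee\prod_{q\in P}W_q$. Expand the traces and use the identity $\ee\,(Q_e)_{ij}(Q_e)_{i'j'}=\delta_{ii'}\delta_{jj'}/N$, valid for $N\ge3$. Each edge of the surface gives a factor $1/N$, and each vertex gives one free index. By Euler's formula the result is $N^{2-(n+1)}=N^{1-n}$. There are $n!$ orderings of $q_1,\ldots,q_n$, so \eqref{cumulant} equals $1$.
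\end{proof}

\begin{proof}[Proof of Theorem~\ref{slow}]
By Lemmas~\ref{taylor} and~\ref{tube}, the analytic function $\beta\mapsto f_0^{B_m'}(p)-f_0^{B_m}(p)$ is not identically zero. So for all but countably many $\beta\in[-\beta_0,\beta_0]$, it is nonzero for every $m$. Fix such a $\beta$. For each $m$ choose $\Gamma_m\in\{B_m,B_m'\}$ with
\[
\eta_m:=|f_0^{\Gamma_m}(p)-f_0(p)|>0\,.
\]
The sets $\Gamma_m$ increase to $\zz^d$. Choose integers $0=N_0<N_1<N_2<\cdots$ with $N_m\eta_m\ge m$, and let $\Lambda_N:=\Gamma_m$ for $N_{m-1}<N\le N_m$. By \eqref{remainder} with $k=0$,
\[
N_m\,|\phi_{\Lambda_{N_m},N_m,\beta}(p)-f_0(p)|\ge m-C\longrightarrow\infty\,.
\]
If \eqref{limit} held for some $k\ge1$, the left side would be bounded. (The sets $\Lambda_N$ can be made strictly increasing by passing to a sparse subsequence of the $\Gamma_m$ and adding isolated vertices, which do not affect the model.)
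\end{proof}

\end{document}
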